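\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{mainfin}{Theorem~\ref{thrm:fin}}
\newtheorem*{mainsigma}{Theorem~\ref{thrm:main}}
\newtheorem*{mainlabel}{Theorem~\ref{thrm:label}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\Fbr}{F_{\mathrm{br}}}
\newcommand{\Gbr}{\Gamma_{\mathrm{br}}}
\newcommand{\Nov}[1]{\widehat{\Z #1}}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

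\begin{document}

\title{The BNSR-invariants of braided ordered actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaremsky computed the BNSR-invariants of the pure braided Thompson group $\Fbr$. The passage from $F$ to $\Fbr$ makes sense for any group $\Gamma$ acting on a linearly ordered set. With no hypothesis on the action, we determine when the resulting group $\Gbr$ is of type $\F_m$, and we then express $\Sigma^m(\Gbr)$ in terms of one pure braid group and the stabilizers in $\Gamma$ of sets of at most $2m$ points. We also determine the invariants of all the braided Higman--Thompson groups $bF_{d,r}(H)$ and $bT_{d,r}(H)$, including the ribbon groups.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A group is of \emph{type $\F_m$} if it acts freely on a contractible CW complex with finitely many orbits of cells in dimensions up to $m$. To such a group $G$, Bieri, Neumann, Strebel and Renz \cite{BNS,BR} associate a subset $\Sigma^m(G)$ of its sphere of characters. This \emph{BNSR-invariant} decides which subgroups containing $[G,G]$ are again of type $\F_m$. For Thompson's group $F$ all the invariants were found by Bieri, Geoghegan and Kochloukova \cite{BGK}, and for the $d$-ary groups $F_{d,r}$ by Kochloukova \cite{Koc} and Zaremsky \cite{ZarF}.

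The pure braided Thompson group $\Fbr$ of \cite{BBCS} is of type $\F_\infty$ \cite{BFMWZ}. Zaremsky computed $\Sigma^1(\Fbr)$ in \cite{ZarN}, and proved in \cite{Zar} that for $m\ge2$ the complement $\Sigma^m(\Fbr)^c$ is an arc in a $3$-sphere. The group $\Fbr$ is the first member of the family of pure braided Higman--Thompson groups $bF_{d,r}(H)$ with labels in $H\le PB_d$, whose finiteness properties are known by work of Skipper and Wu \cite{SW}. To our knowledge the higher invariants have not been computed for the rest of this family.

In this paper we solve the problem in a setting that involves no trees at all. Let $\Gamma$ be any group acting on a linearly ordered set $A$, preserving the order. A finite subset $S\subseteq A$ cuts $A$ into $|S|+1$ pieces, which we regard as the strands of a pure braid group $P_S$. These groups have a direct limit $P_A$ under cabling, and we put $\Gbr=P_A\rtimes\Gamma$. The action of $F$ on the dyadic points of $(0,1)$ gives $\Fbr$. We first determine when $\Sigma^m(\Gbr)$ is defined. Write $\Gamma_S$ for the stabilizer of $S$.

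\begin{mainfin}
The group $\Gbr$ is of type $\F_m$ if and only if $\Gamma$ is of type $\F_m$ and, for each $1\le j\le 2m$, it acts on the $j$-element subsets of $A$ with finitely many orbits and with stabilizers of type $\FP_{m-\lceil j/2\rceil}$.
\end{mainfin}

In this situation the set $E$ of $\Gamma$-invariant initial segments of $A$ is finite, and forgetting all other strands gives an epimorphism $\pi\colon\Gbr\to PB_E\times\Gamma$, where $PB_E$ is the pure braid group on $|E|$ strands. Here is the main result (see Sections~\ref{sec:background} and~\ref{sec:groups} for the conventions).

\begin{mainsigma}
Let $\Gbr$ be of type $\F_m$. Every character that does not factor through $\pi$ lies in $\Sigma^m(\Gbr)$. A character $\bar\chi\circ\pi$ lies in $\Sigma^m(\Gbr)$ if and only if $\bar\chi\in\Sigma^m(PB_E\times\Gamma)$ and
\[
\bar\chi\in\Sigma^{m-\lceil |S|/2\rceil}(PB_E\times\Gamma_S;\Z)\quad\text{for all $S\subseteq A$ with $1\le|S|\le 2m$.}
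\]
\end{mainsigma}

The invariants of $PB_E\times\Gamma$ are an input here, and they have to be, since $\pi$ is an isomorphism when $A$ is finite. For the groups $bF_{d,r}$ we have $PB_E\cong\Z$ and the answer is explicit: the character sphere has dimension $d^2-1$, and $\Sigma^m(bF_{d,r})^c$ is a single arc for all $m\ge2$. The case $d=2$, $r=1$ is the main theorem of \cite{Zar}. The theorem also covers the subgroups $\Fbr(\w)$ introduced there (Corollary~\ref{cor:thompson}). Along the way we confirm Zaremsky's expectation that these are classified up to isomorphism by the length of $\w$ (Corollary~\ref{cor:ab}).

The same tools handle labels, and the groups of type $T$.

\begin{mainlabel}
Let $d\ge2$, $r\ge1$, and let $H\le PB_d$ be of type $\F_m$. Then $\Sigma^m(bF_{d,r}(H))^c$ is the pullback of $\Sigma^m(H\times H\times F_{d,r})^c$, and $\Sigma^m(bT_{d,r}(H))^c$ is empty.
\end{mainlabel}

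By \cite{SW}, the assumption on $H$ is exactly what is needed for these invariants to be defined.

Theorems~\ref{thrm:fin} and~\ref{thrm:main} resemble results on permutational wreath products due to Bartholdi, de Cornulier and Kochloukova \cite{BCK} and to Mendon\c{c}a \cite{Men}. In place of the Stein--Farley complex used in \cite{Zar}, we apply Brown's collapsing method \cite{BroR} to a form of Artin's combing that is compatible with cabling. The Dold--Kan decomposition then shows that the resulting conditions are necessary.

Section~\ref{sec:background} contains background and some general criteria, and Section~\ref{sec:groups} introduces the groups. The complex is built in Section~\ref{sec:complex}, where we prove Theorem~\ref{thrm:fin}. Section~\ref{sec:arcs} treats characters of pure braid groups. The invariants are computed in Sections~\ref{sec:main} and~\ref{sec:thompson}.

\section{Background}\label{sec:background}

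We recall the facts about BNSR-invariants that we need, and derive from them two criteria involving posets of subgroups. Throughout, $m\ge1$.

\subsection{BNSR-invariants}

A \emph{character} of $G$ is a homomorphism $\chi\colon G\to\R$. The non-zero characters, up to positive scaling, form the sphere $\Sigma(G)$. A \emph{$G$-complex} is a CW complex on which $G$ acts by permuting cells, such that the stabilizer $G_\sigma$ of each cell $\sigma$ fixes it pointwise. We write $EG$ for a free contractible $G$-complex, chosen with cocompact $m$-skeleton when $G$ is of type $\F_m$.

\begin{definition}[BNSR-invariants]
Let $\chi\neq0$ and let $X$ be a $G$-complex whose cell stabilizers lie in $\ker\chi$. Choose a continuous \emph{height} $h\colon X\to\R$ with $h(gx)=\chi(g)+h(x)$. For a subcomplex $Y$, let $Y_{\ge t}$ be the largest subcomplex of $Y$ on which $h\ge t$. Call $X$ \emph{$(\chi,m)$-good} if for each cocompact invariant subcomplex $Y$ and each $t$ there are a cocompact invariant subcomplex $Y'\supseteq Y$ and $s\le t$ such that all maps $S^k\to Y_{\ge t}$ with $0\le k<m$ are null-homotopic in $Y'_{\ge s}$. For $G$ of type $\F_m$, the set $\Sigma^m(G)\subseteq\Sigma(G)$ consists of the classes $[\chi]$ for which $EG$ is $(\chi,m)$-good. Its complement is $\Sigma^m(G)^c$.
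\end{definition}

We also use the homological invariants $\Sigma^m(G;\Z)$ of \cite{BR}, defined for groups of type $\FP_m$. For $L\le G$, the notation $\chi\in\Sigma^m(L)$ will mean that $L$ is of type $\F_m$, that $\chi|_L\ne0$, and that $[\chi|_L]\in\Sigma^m(L)$. We read $\chi\in\Sigma^m(L;\Z)$ in the same way, with $\FP_m$ in place of $\F_m$. In degree $0$ both statements just mean $\chi|_L\ne0$. They are unaffected by passing to a subgroup or overgroup of finite index.

\begin{cit}\label{cit:basic}
Let $G$ be of type $\F_m$.
\begin{enumerate}
\item[(a)] \cite{BR,Renz} We have $\Sigma^1(G)=\Sigma^1(G;\Z)$, and $\Sigma^m(G)=\Sigma^2(G)\cap\Sigma^m(G;\Z)$ for $m\ge2$.
\item[(b)] \cite[Corollary~2.8]{Mei} If $f\colon G\to G'$ is a split epimorphism and $\chi\circ f\in\Sigma^m(G)$, then $\chi\in\Sigma^m(G')$.
\item[(c)] \cite[Theorem~2.1]{MMV} A character that is non-zero on the center of $G$ lies in $\Sigma^m(G)$.
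\end{enumerate}
\end{cit}

\begin{cit}\cite[Theorem~2.4]{MMV}\label{cit:sigma2}
Suppose there is a simply connected cocompact $G$-complex such that $\chi\in\Sigma^{2-\dim\sigma}(G_\sigma)$ for all cells $\sigma$ of dimension at most $2$. Then $\chi\in\Sigma^2(G)$.
\end{cit}

The \emph{Novikov ring} $\Nov{G}$ of $\chi$ consists of the formal sums $\sum n_gg$ having, for each $t$, only finitely many non-zero terms with $\chi(g)\le t$. The next result goes back to Sikorav.

\begin{cit}\cite{Bie07,KM}\label{cit:novikov}
Let $G$ be of type $\FP_k$, $k\ge0$. Then $\chi\in\Sigma^k(G;\Z)$ if and only if $H_i(G;\Nov{G})=0$ for all $i\le k$. In that case $H_i(G;M)=0$ for all $i\le k$ and all $\Nov{G}$-modules $M$.
\end{cit}

For a $G$-complex $X$, the equivariant homology spectral sequence therefore gives
\begin{equation}\label{eq:ss}
\chi\in\Sigma^{m-\dim\sigma}(G_\sigma;\Z)\text{ whenever }\dim\sigma\le m
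\quad\Longrightarrow\quad H_i^G(X;\Nov{G})=0\text{ for }i\le m.
\end{equation}

We need the following variant of Brown's criterion \cite{Bro}, in which the action need not be cocompact.

\begin{lemma}\label{lem:brown}
Let $G$ be of type $\F_m$, let $\chi\ne0$, and let $X$ be a contractible $G$-complex whose cell stabilizers are of type $\F_m$ and lie in $\ker\chi$. Then $\chi\in\Sigma^m(G)$ if and only if $X$ is $(\chi,m)$-good.
\end{lemma}

\begin{proof}
Two heights differ by a bounded amount on each cocompact subcomplex, so goodness does not depend on $h$. Any two free contractible $G$-complexes are related by cellular $G$-homotopy equivalences. These maps and the accompanying homotopies carry each cocompact subcomplex into a cocompact subcomplex, changing heights on it by a bounded amount. This proves the lemma when $X$ is free.

In general, rebuild $EG\times X\to X$ as in \cite[Section~6.1]{Geo}, replacing the fiber over each cell $\sigma$ by $EG_\sigma$. This gives a free contractible $G$-complex $\widetilde X$ and a $G$-map $p\colon\widetilde X\to X$ such that, for every subcomplex $Z$, the preimage $p^{-1}(Z)$ is a subcomplex and $p^{-1}(Z)\to Z$ is a homotopy equivalence. Give $\widetilde X$ the height $h\circ p$. As $Y$ ranges over the cocompact subcomplexes of $X$, the $m$-skeleta of the $p^{-1}(Y)$ are cocompact and exhaust that of $\widetilde X$. Also
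$p^{-1}(Y_{\ge t})\subseteq p^{-1}(Y)_{\ge t}\subseteq p^{-1}(Y_{\ge t-c})$
for a constant $c=c(Y)$. Goodness only involves $m$-skeleta, so $X$ is good if and only if $\widetilde X$ is.
\end{proof}

\subsection{Posets of subgroups}

Let $\cL$ be a conjugation-invariant set of subgroups of $G$, ordered by inclusion, with order complex $|\cL|$. Consider the pairs $(L,C)$, where $L\in\cL$ and $C\subseteq G$ is a non-empty finite union of cosets $Lg$. Order them by inclusion in both coordinates, and let $X(\cL)$ be the order complex. The group acts by $g(L,C)=(gLg^{-1},gC)$.

\begin{lemma}\label{lem:pairs}
The $G$-map $X(\cL)\to|\cL|$ is a homotopy equivalence, and each simplex stabilizer in $X(\cL)$ contains a member of $\cL$ with finite index.
\end{lemma}

\begin{proof}
For fixed $L$, the pairs $(L',C)$ with $L'\le L$ form a directed poset, since $(L,LC_1\cup LC_2)$ is an upper bound for $(L_1,C_1)$ and $(L_2,C_2)$. Quillen's fiber lemma \cite[Proposition~1.6]{Qui} gives the first claim. The stabilizer of a chain with least element $(L,C)$ contains $L$. It is contained in $Cc^{-1}$ for any $c\in C$, and this is a finite union of cosets of $L$.
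\end{proof}

\begin{proposition}\label{prop:poset}
Let $G$ be of type $\F_m$, and suppose $\chi\in\Sigma^m(L)$ for all $L\in\cL$. If some $(m-1)$-connected $G$-space admits a $G$-map to $|\cL|$, then $\chi\in\Sigma^m(G)$.
\end{proposition}

\begin{proof}
Let $W$ be the $m$-skeleton of $EG$. Being free and $m$-dimensional, $W$ maps equivariantly to any $(m-1)$-connected $G$-space, and hence to $|\cL|$. By freeness and Lemma~\ref{lem:pairs}, this map lifts up to homotopy to a $G$-map $W\to X(\cL)$. The image lies in a connected cocompact subcomplex $Y$, and $\chi\in\Sigma^m(G_\sigma)$ for every simplex $\sigma$ of $Y$.

For $i\le m$ the surjection $H_i^G(W;\Nov{G})\to H_i(G;\Nov{G})$ factors through $H_i^G(Y;\Nov{G})$, which vanishes by \eqref{eq:ss}. Hence $\chi\in\Sigma^m(G;\Z)$. Now let $m\ge2$ and put $G_Y=\pi_1(EG\times_GY)$. This group acts cocompactly on the universal cover of $Y$, with stabilizers that map isomorphically to the $G_\sigma$. By Citation~\ref{cit:sigma2}, the pullback of $\chi$ lies in $\Sigma^2(G_Y)$. Since $\pi_1(EG\times_GW)=G$, the map $W\to Y$ splits $G_Y\to G$. Parts (b) and (a) of Citation~\ref{cit:basic} finish the proof.
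\end{proof}

Part (a) below is a variant of known results on normal subgroups (see \cite{KM}). Part (c) is a higher version of the commuting graph criterion for $\Sigma^1$ used in \cite{KMM}.

\begin{corollary}\label{cor:criteria}
Let $G$ be of type $\F_m$. Each of the following implies $\chi\in\Sigma^m(G)$.
\begin{enumerate}
\item[(a)] There is a normal subgroup $N$, each finite subset of which lies in some $L\le N$ with $\chi\in\Sigma^m(L)$.
\item[(b)] There are subgroups $L_1\ge L_2\ge\cdots$ with $\chi\in\Sigma^m(L_i)$ for all $i$, such that for each $g\in G$ and each $i$ we have $gL_jg^{-1}\le L_i$ for some $j$.
\item[(c)] The group $G$ acts on an $(m-1)$-connected simplicial complex, and there are elements $z_v\in G\setminus\ker\chi$, indexed by the vertices, such that $z_{gv}=gz_vg^{-1}$ and adjacent vertices give commuting elements.
\end{enumerate}
\end{corollary}

\begin{proof}
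In (a), let $\cL$ consist of all $L\le N$ with $\chi\in\Sigma^m(L)$. These are finitely generated, so $\cL$ is directed. In (b), the set $\cL$ of conjugates of the $L_i$ is directed downward. In both cases $|\cL|$ is contractible. In (c), let $\cL$ consist of the finitely generated abelian subgroups not contained in $\ker\chi$. Map the poset of simplices to $\cL$ by $\sigma\mapsto\langle z_v\mid v\in\sigma\rangle$.
\end{proof}

The second criterion lets us move part of a character to a separate direct factor.

\begin{proposition}\label{prop:untwist}
Let $\rho\colon G\to Q$ be a homomorphism between groups of type $\F_m$, and let $K$ be normal in $G$. Suppose each finite subset of $K$ lies in a subgroup $L\le K$ such that $\rho(L)=Q$ and $L\cap\ker\rho$ is of type $\F_m$. Let $\psi$ be a character of $Q$, and $\phi$ a character of $G$ with $\phi(K)=0$. Then
\[
\psi\circ\rho+\phi\in\Sigma^m(G)\quad\Longleftrightarrow\quad(\psi,\phi)\in\Sigma^m(Q\times G).
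\]
\end{proposition}

\begin{proof}
Each of the two characters is zero exactly when $\psi$ and $\phi$ both are, so assume they are non-zero. Let $\cL$ be the set of all subgroups $L$ as in the statement. They are of type $\F_m$, so $\cL$ is directed and $X(\cL)$ is contractible. By Lemma~\ref{lem:pairs}, for each simplex $\sigma$ of $X(\cL)$ the groups $G_\sigma$ and $G_\sigma\cap\ker\rho$ are of type $\F_m$, and $\phi(G_\sigma)=0$ and $\rho(G_\sigma)=Q$.

The group $Q\times G$ acts on $EQ\times X(\cL)$ with cell stabilizers $1\times G_\sigma$. Embed $G$ in $Q\times G$ as the graph of $\rho$, so that $(\psi,\phi)$ restricts to $\psi\circ\rho+\phi$. This subgroup has cell stabilizers $G_\sigma\cap\ker\rho$. Since $\rho(G_\sigma)=Q$, it has the same orbits of cells as $Q\times G$. Thus goodness of $EQ\times X(\cL)$ means the same thing for the two groups, and Lemma~\ref{lem:brown} applies to both.
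\end{proof}

\section{The groups}\label{sec:groups}

In this section we define $\Gbr$, relate it to the braided Thompson groups, and describe its characters.

\subsection{Braiding an ordered action}

Let $A$ be a linearly ordered set. An \emph{initial segment} is a downward closed subset, possibly empty or everything. For finite $S\subseteq A$, let $P_S\cong PB_{|S|+1}$ be the pure braid group whose strands are indexed, from left to right, by the initial segments of $S$. Consecutive strands differ by one element of $S$, so we picture the elements of $S$ as the gaps between the strands.

For $S\subseteq T$, the \emph{cabling} map $P_S\to P_T$ replaces each strand $x$ by parallel strands, indexed by the $x'$ with $x'\cap S=x$. These maps are injective homomorphisms and form a directed system. We write $P_A$ for the limit and regard each $P_S$ as a subgroup.

\begin{definition}[$\Gbr$]
Let $\Gamma$ act on $A$ preserving the order, not necessarily faithfully. Each $\gamma\in\Gamma$ gives isomorphisms $P_S\to P_{\gamma S}$, which keep the braid and rename its strands. This defines an action on $P_A$, and we set $\Gbr=P_A\rtimes\Gamma$.
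\end{definition}

Note that the stabilizer $\Gamma_S$ of a finite set fixes it pointwise. Let $E$ be the set of $\Gamma$-invariant initial segments of $A$. If $\Gamma$ has finitely many orbits on $A$, then $E$ is finite. In that case $x\mapsto x\cap S$ identifies $E$ with a set of strands of $P_S$ for all large $S$, and deleting the other strands gives an epimorphism $P_S\to PB_E$. Its kernel is an iterated extension of finitely generated free groups, so is of type $\F_\infty$. These maps commute with cabling and are $\Gamma$-invariant. They therefore define $\rho\colon\Gbr\to PB_E$ with $\rho(\Gamma)=1$. Together with the projection to $\Gamma$ we obtain the epimorphism
\[
\pi\colon\Gbr\to PB_E\times\Gamma.
\]

\subsection{Braided Thompson groups}\label{sec:examples}

Fix $d\ge2$. By a \emph{PL map} we mean an increasing piecewise linear map with slopes powers of $d$, whose graph has finitely many vertices, all with coordinates in $\Z[1/d]$. Two compact intervals with endpoints in $\Z[1/d]$ are related by a PL map if and only if their lengths agree modulo $(d-1)\Z[1/d]$ \cite{BS}. For such an interval $I=[s,t]$, let $F[I]=F[s,t]$ be its group of PL homeomorphisms, acting on the left and extended by the identity outside $I$. Put $F_{d,r}=F[0,r]$. All these groups are isomorphic to $F_{d,1}$, are of type $\F_\infty$, and have abelianization $\Z^d$ \cite[Section~4]{Bro}. Let $\phi_0$ and $\phi_1$ be the characters given by $\log_d$ of the slope at the left and right endpoint.

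Let $H\le PB_d$. Following \cite{AC,SW}, an element of $bF_{d,r}(H)$ is a class $[U_-,k,U_+]$. Here $U_\pm$ are $d$-ary forests with $r$ roots and the same number $n$ of leaves, and $k\in PB_n\times H^n$ is a pure braid with a label on each strand. The equivalence relation is generated by \emph{expansion}: add a caret at both ends of a strand labeled $h$, and replace that strand by $d$ strands, braided according to $h$ and each labeled $h$. Multiplication is given by $[U,k,U'][U',k',U'']=[U,kk',U'']$. A forest subdivides $[0,r]$, and sending the subdivision of $U_+$ to that of $U_-$ defines a split epimorphism $bF_{d,r}(H)\to F_{d,r}$. Allowing braids that permute the strands cyclically gives $bT_{d,r}(H)$, which maps onto the Higman--Thompson group $T_{d,r}$. When $H$ is generated by the full twist, these are the oriented ribbon groups.

\begin{cit}\cite{SW}\label{cit:SW}
Each of $bF_{d,r}(H)$ and $bT_{d,r}(H)$ is of type $\F_m$ if and only if $H$ is.
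\end{cit}

For $H=1$ we write $bF_{d,r}$, so $\Fbr=bF_{2,1}$. Here expansion is cabling, and the sets of subdivision points of forests are cofinal among the finite subsets of $A=\Z[1/d]\cap(0,r)$. Hence $bF_{d,r}=(F_{d,r})_{\mathrm{br}}$ for this $A$, and $E=\{\varnothing,A\}$.

Now let $d=2$, and let $\w$ be a binary word of length $n$ with dyadic interval $I_\w$. The smallest tree having $\w$ as a leaf has $n+1$ leaves. The subgroup $\Fbr(\w)\le\Fbr$ of \cite{Zar} consists of the elements represented using trees obtained from this one by adding carets only below $\w$. So $\Fbr(\w)=F[I_\w]_{\mathrm{br}}$, where $A$ consists of the $n$ subdivision points of that smallest tree and the dyadic points interior to $I_\w$. There are $n+1$ orbits, each convex, so $|E|=n+2$.

\subsection{Normal forms and characters}

Let $s_i$ denote the Artin generators. For $a\le b$ in $A$ define $y_{a,b}\in P_{\{a,b\}}$ to be $s_1^2\in PB_2$ if $a=b$, and $s_2s_1^2s_2^{-1}\in PB_3$ if $a<b$. In both cases the last strand circles the first. Call $y_{a,b}^{\pm1}$ a \emph{letter} of \emph{level} $b$, with \emph{indices} $a$ and $b$. Note that $\gamma(y_{a,b})=y_{\gamma a,\gamma b}$.

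\begin{lemma}\label{lem:comb}
Every element of $P_A$ is represented by a unique freely reduced word in the letters whose levels are non-decreasing from left to right. If $x,x'$ are letters and $x'$ has the larger level, then the word representing $x^{-1}x'x$ uses only letters of the level of $x'$.
\end{lemma}

\begin{proof}
Let $S=\{a_1<\dots<a_n\}$ and $b=a_n$. Deleting the last strand is a retraction $P_S\to P_{S\setminus\{b\}}$. Its kernel $N$ is the fundamental group of the plane punctured at the first $n$ strands, which is free on the standard loops. After cabling, $y_{a_i,b}$ is the loop enclosing the first $i$ punctures, that is, the product of the first $i$ standard loops. Hence the $y_{a,b}$ with $a\in S$ form a basis of $N$. Since $P_S=P_{S\setminus\{b\}}\ltimes N$, induction gives existence and uniqueness in $P_S$ for words with indices in $S$. The first claim follows by taking the union. For the second, let $S$ be the set of indices of $x$ and $x'$, and use that $N$ is normal in $P_S$.
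\end{proof}

\begin{corollary}\label{cor:ab}
The abelianization of $\Gbr$ is the direct sum of that of $\Gamma$ and the free abelian group on the orbits of pairs $a\le b$. In particular it is $\Z^{d^2}$ for $bF_{d,r}$, and free abelian of rank $\binom{|\w|+2}{2}+3$ for $\Fbr(\w)$. Hence $\Fbr(\w)\cong\Fbr(\w')$ if and only if $|\w|=|\w'|$.
\end{corollary}

\begin{proof}
The $\binom{|S|+1}{2}$ elements $y_{a,b}$ with indices in $S$ generate $H_1(P_S)$, which is free abelian of that rank. So the $y_{a,b}$ form a $\Gamma$-invariant basis of $H_1(P_A)$, proving the first claim. The ranks in the examples are $d+(d-1)+(d-1)^2$ and, with $n=|\w|$, $2+(n+1)+\bigl(\binom n2+n+1\bigr)$. Words of equal length give groups that are conjugate in the braided Thompson group $V_{\mathrm{br}}$ \cite[Section~2.3]{Zar}.
\end{proof}

A character of $PB_n$ is uniquely a sum $\sum_{i<j} c_{ij}\omega_{ij}$, where $\omega_{ij}$ is the winding number of strands $i$ and $j$. Set $c_{ji}=c_{ij}$. The \emph{support} of the character is the set of strands $i$ with $c_{ij}\ne0$ for some $j$. For a character $\chi$ of $\Gbr$, write $\supp_S$ for the support of $\chi|_{P_S}$.

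\begin{lemma}\label{lem:support}
The size of $\supp_S$ is non-decreasing in $S$. If it is bounded and $E$ is finite, then $\chi$ factors through $\pi$.
\end{lemma}

\begin{proof}
Let $S\subseteq T$. Each coefficient $c_{ij}$ at $S$ is the sum of the coefficients $c_{i'j'}$ at $T$ with $i'$ lying over $i$ and $j'$ over $j$. So the image of $\supp_T$ contains $\supp_S$, which gives the first claim.

If the sizes are bounded, it follows that $\supp_T$ maps bijectively onto $\supp_S$ for all large $S\subseteq T$. The inverse limit is a finite set $D$ of initial segments of $A$ such that $\supp_S=\{x\cap S\mid x\in D\}$ for all large $S$. Only one finite set has this property, and $\chi$ is conjugation-invariant, so $D$ is $\Gamma$-invariant. Being finite and linearly ordered, $D$ is fixed pointwise, so $D\subseteq E$. Thus $\chi$ vanishes on $P_S\cap\ker\rho$ for all large $S$, and hence on $\ker\pi$.
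\end{proof}

\section{The complex}\label{sec:complex}

In this section $G=\Gbr$. We construct a $G$-complex whose $k$-cells each involve at most $2k$ points of $A$, and then use homology to see that this bound is sharp.

\subsection{The construction}

\begin{cit}\cite{BroR}\label{cit:rewrite}
Let a monoid $M$ be presented by a complete rewriting system in which the generators are irreducible. Then the bar construction $BM$ has a canonical quotient CW complex, homotopy equivalent to it, with one $k$-cell for each sequence $(w_1,\dots,w_k)$ of irreducible words such that $w_1$ is a generator, each $w_iw_{i+1}$ is reducible, and no proper prefix of $w_iw_{i+1}$ is reducible. The corresponding open simplex of $BM$ maps homeomorphically onto this open cell.
\end{cit}

The quotient is obtained from a collapsing scheme that depends only on the irreducible words. So automorphisms of $M$ that permute the generators and preserve irreducibility act on it.

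\begin{proposition}\label{prop:complex}
There is a contractible $G$-complex $X$ with the following properties. There is one orbit of vertices, with stabilizer $\Gamma$. For $k\ge1$, the stabilizer of each $k$-cell projects isomorphically onto some $\Gamma_S$ with $1\le|S|\le2k$. If $\Gamma$ has finitely many orbits of subsets of size at most $2k$, then $G$ has finitely many orbits of $k$-cells.
\end{proposition}

\begin{proof}
Consider the following rules on words in the letters:
\[
xx^{-1}\to 1,\qquad x'x\to xw\quad\text{if $x'$ has larger level than $x$.}
\]
Here $w$ is the word for $x^{-1}x'x$ given by Lemma~\ref{lem:comb}. The irreducible words are exactly the normal forms of that lemma.

The rules introduce no new levels, and we prove that they terminate by induction on the number of levels in a word. Erase the letters of the top level from a sequence of rewritings. Each step then becomes either trivial or a rewriting of the erased word, and by induction the latter happens only finitely often. From some point on the words therefore have the form $u_0x_1u_1\cdots x_lu_l$, with fixed letters $x_i$ of lower level and words $u_i$ of the top level. Each further step decreases $(|u_0|,\dots,|u_l|)$ lexicographically, so the sequence is finite. Thus the rules form a complete rewriting system for $P_A$, and it is $\Gamma$-invariant.

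Citation~\ref{cit:rewrite} gives a one-vertex classifying space $Y$ for $P_A$ that is a $\Gamma$-complex. All left-hand sides have length two, so its $k$-cells correspond to certain sequences of $k$ letters. The stabilizer of such a cell is $\Gamma_S$, where $S$ is the set of indices that occur. We have $|S|\le2k$, and each $S$ comes from only finitely many $k$-cells. Let $X$ be the universal cover of $Y$, with its action of $P_A\rtimes\Gamma$. Since $P_A$ permutes the lifts of each cell simply transitively, $X$ has the stated properties.
\end{proof}

\subsection{Finiteness properties}

Let $\Omega_j$ be the set of $j$-element subsets of $A$.

\begin{proposition}\label{prop:summand}
Let $j\ge1$ and $k=\lceil j/2\rceil$. For every right $\Z\Gamma$-module $M$ and every $i\ge0$, the group
\[
\Tor_i^{\Z\Gamma}(M,\Z\Omega_j)\cong\bigoplus_{S\in\Gamma\backslash\Omega_j}H_i(\Gamma_S;M)
\]
is a retract of $H_{i+k}(G;M)$, naturally in $M$.
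\end{proposition}

\begin{proof}
The groups $PB_{n+1}$, $n\ge0$, form a simplicial group in which faces delete strands and degeneracies double them \cite{BCWW}. Their bar complexes $C_*(PB_{n+1})$ with integer coefficients form a simplicial chain complex. Let $N_n\subseteq C_*(PB_{n+1})$ be the intersection of the kernels of all strand deletions except the first. The Dold--Kan decomposition says that $C_*(PB_{n+1})$ is the direct sum of the subcomplexes $\eta^*N_l\cong N_l$, over all monotone surjections $\eta\colon\{0,\dots,n\}\to\{0,\dots,l\}$.

If $|S|=n$, these surjections are the maps $x\mapsto x\cap T$ for $T\subseteq S$, and $\eta^*$ is induced by cabling $P_T\to P_S$. So $C_*(P_S)=\bigoplus_{T\subseteq S}N_{|T|}$, compatibly with cabling and with $\Gamma$. In the limit we get an isomorphism of complexes of $\Z\Gamma$-modules
\begin{equation}\label{eq:DK}
C_*(P_A)\cong\bigoplus_{l\ge0}\Z\Omega_l\otimes N_l,
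\end{equation}
where $\Gamma$ acts trivially on $N_l$.

The Poincar\'e polynomial of $PB_{n+1}$ is $\prod_{l=1}^n(1+lt)$ \cite{Arn}. Hence the rank of $H_k(P_S)$ is the number of sequences of pairs $(a_1,b_1),\dots,(a_k,b_k)$ in $S$ with $a_l\le b_l$ and $b_1<\dots<b_k$. By induction on $|S|$, the rank of $H_k(N_{|S|})$ is the number of such sequences that use every element of $S$. For $|S|=j$ there is at least one: pair off consecutive elements, pairing the last with itself if $j$ is odd.

Thus $N_j$ is a complex of free abelian groups whose $k$th homology is finitely generated of positive rank. It therefore retracts onto a copy of $\Z$ in degree $k$. By \eqref{eq:DK}, $C_*(P_A)$ retracts equivariantly onto $\Z\Omega_j$ in degree $k$. Finally, $E\Gamma\times_\Gamma BP_A$ is a classifying space for $G$, so $H_*(G;M)$ is the homology of $M\otimes_{\Z\Gamma}(C_*(E\Gamma)\otimes C_*(P_A))$. The result follows.
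\end{proof}

\begin{theorem}\label{thrm:fin}
The group $\Gbr$ is of type $\F_m$ if and only if $\Gamma$ is of type $\F_m$ and, for each $1\le j\le 2m$, it acts on the $j$-element subsets of $A$ with finitely many orbits and with stabilizers of type $\FP_{m-\lceil j/2\rceil}$.
\end{theorem}

\begin{proof}
Assume the conditions. The complex $X$ of Proposition~\ref{prop:complex} then has cocompact $m$-skeleton, and its $k$-cells have stabilizers of type $\FP_{m-k}$. So $G$ is of type $\FP_m$ \cite[Proposition~1.1]{Bro}. If $m\ge2$, vertex stabilizers are finitely presented and edge stabilizers are finitely generated, so $G$ is finitely presented \cite[Proposition~3.1]{Bro}. Hence $G$ is of type $\F_m$.

Conversely, if $G$ is of type $\F_m$ then so is its retract $\Gamma$. By the Bieri--Eckmann criterion \cite[Theorem~1.3]{Bie81}, a module $V$ is of type $\FP_n$ if and only if, for all families $(M_\alpha)$, the map $\Tor_i(\prod M_\alpha,V)\to\prod\Tor_i(M_\alpha,V)$ is bijective for $i<n$ and surjective for $i=n$. These properties pass to natural retracts. Proposition~\ref{prop:summand} thus shows that the $\Z\Gamma$-module $\Z\Omega_j$ is of type $\FP_{m-\lceil j/2\rceil}$ for $j\le2m$. For a permutation module this is the stated condition on orbits and stabilizers.
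\end{proof}

In particular this recovers the fact that the groups $bF_{d,r}$ and $\Fbr(\w)$ are of type $\F_\infty$ \cite{BFMWZ,SW,Zar}, since their $\Gamma_S$ are finite products of groups $F[s,t]$.

\section{Arc complexes and characters of large support}\label{sec:arcs}

To use Lemma~\ref{lem:support} we need to handle characters of $PB_n$ with large support. We do this with two known families of arc complexes. In both, a $k$-simplex is an isotopy class of a system of $k+1$ embedded arcs whose interiors avoid the marked points and the boundary.

\begin{cit}\cite[Theorem~3.10]{BFMWZ}\label{cit:matching}
Let $\Lambda$ be a graph with $e$ edges on the marked points of a disk, and assume it is a subgraph of a path. The complex of systems of pairwise disjoint arcs, each joining the endpoints of an edge of $\Lambda$, is $(\lfloor (e-1)/4\rfloor-1)$-connected.
\end{cit}

\begin{cit}\cite[Proposition~7.2]{HW}\label{cit:tether}
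Take a compact connected orientable surface with a basepoint on its boundary and $l$ interior marked points. The complex of systems of arcs from the basepoint to marked points, disjoint except at the basepoint, is $(l-2)$-connected.
\end{cit}

\begin{proposition}\label{prop:large}
If a character $\chi$ of $PB_n$ has at least $(4m+1)^2$ strands in its support, then $\chi\in\Sigma^m(PB_n)$.
\end{proposition}

\begin{proof}
Write $\chi=\sum c_{ij}\omega_{ij}$, and view $PB_n$ as the pure mapping class group of a disk with $n$ marked points. On the Dehn twist about a curve enclosing a set $J$ of marked points, $\chi$ takes the value $\pm\sum_{i<j,\ i,j\in J}c_{ij}$. Consider the graph whose edges are the pairs with $c_{ij}\ne0$, and choose a maximal set $\Lambda$ of pairwise disjoint edges in it.

Suppose $\Lambda$ has at least $4m+1$ edges. The complex in Citation~\ref{cit:matching} is then $(m-1)$-connected. Assign to each arc the twist about the boundary of its regular neighborhood. This twist is not in $\ker\chi$, and disjoint arcs give commuting twists, so Corollary~\ref{cor:criteria}(c) applies.

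Otherwise $\Lambda$ covers at most $8m$ points, and more than $16m^2$ points of the support are uncovered. By maximality no two of these are adjacent, so each is adjacent to a covered point. Hence there are a covered point $p$ and uncovered points $q_0,\dots,q_m$ such that the $c_{pq_i}$ are non-zero and of the same sign, while all $c_{q_iq_j}$ vanish. Replace every marked point other than the $q_i$ by a boundary circle. The pure mapping class group of the new surface is $PB_n\times\Z^{n-m-1}$, and we pull $\chi$ back to it.

Put a basepoint on the circle that replaced $p$. The complex in Citation~\ref{cit:tether} is $(m-1)$-connected. Assign to each simplex $\sigma$ the twist about the curve bounding a regular neighborhood of the union of that circle and the arcs of $\sigma$. Up to sign, its value under $\chi$ is a non-empty sum of numbers $c_{pq_i}$, so is non-zero. Nested simplices give commuting twists. Corollary~\ref{cor:criteria}(c), applied to the barycentric subdivision, gives $\chi\in\Sigma^m(PB_n\times\Z^{n-m-1})$. Now use Citation~\ref{cit:basic}(b).
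\end{proof}

\section{The BNSR-invariants of $\Gbr$}\label{sec:main}

We can now prove the main theorem. If $\Gbr$ is finitely generated then $E$ is finite by Theorem~\ref{thrm:fin}, so $\pi$ is defined.

\begin{theorem}\label{thrm:main}
Let $\Gbr$ be of type $\F_m$. Every character that does not factor through $\pi$ lies in $\Sigma^m(\Gbr)$. A character $\bar\chi\circ\pi$ lies in $\Sigma^m(\Gbr)$ if and only if $\bar\chi\in\Sigma^m(PB_E\times\Gamma)$ and
\[
\bar\chi\in\Sigma^{m-\lceil |S|/2\rceil}(PB_E\times\Gamma_S;\Z)\quad\text{for all $S\subseteq A$ with $1\le|S|\le 2m$.}
\]
\end{theorem}

\begin{proof}
Let $G=\Gbr$ and let $\chi$ be a non-zero character of $G$.

\textbf{Case 1:} Suppose $\chi$ does not factor through $\pi$. By Lemma~\ref{lem:support} and Proposition~\ref{prop:large}, $\chi\in\Sigma^m(P_S)$ for all large $S$. Corollary~\ref{cor:criteria}(a) with $N=P_A$ gives $\chi\in\Sigma^m(G)$.

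\textbf{Case 2:} Suppose $\chi(P_A)=0$. As a step toward the last case, we show that $\chi\in\Sigma^m(G)$ if and only if
\begin{equation}\label{eq:cond}
\chi\in\Sigma^m(\Gamma)\quad\text{and}\quad\chi\in\Sigma^{m-\lceil|S|/2\rceil}(\Gamma_S;\Z)\text{ whenever }1\le|S|\le2m.
\end{equation}

Assume \eqref{eq:cond}, and let $X$ be as in Proposition~\ref{prop:complex}. Its $m$-skeleton is cocompact by Theorem~\ref{thrm:fin}. The isomorphisms $G_\sigma\to\Gamma_S$ respect $\chi$, and $\lceil|S|/2\rceil\le\dim\sigma$. So $\chi\in\Sigma^{m-\dim\sigma}(G_\sigma;\Z)$ whenever $\dim\sigma\le m$. Since $X$ is contractible, \eqref{eq:ss} and Citation~\ref{cit:novikov} give $\chi\in\Sigma^m(G;\Z)$. If $m\ge2$, then Citation~\ref{cit:sigma2} applies to the $2$-skeleton of $X$, because $\chi\in\Sigma^2(\Gamma)$ and the homological and homotopical invariants agree in degrees $0$ and $1$. By Citation~\ref{cit:basic}(a), $\chi\in\Sigma^m(G)$.

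Conversely, assume $\chi\in\Sigma^m(G)$. Then $\chi\in\Sigma^m(\Gamma)$ by Citation~\ref{cit:basic}(b). Let $1\le|S|\le2m$ and $k=\lceil|S|/2\rceil$. Since $\Nov{\Gamma}$ is a $\Nov{G}$-module, $H_i(G;\Nov{\Gamma})=0$ for $i\le m$. Proposition~\ref{prop:summand} gives $H_i(\Gamma_S;\Nov{\Gamma})=0$ for $i\le m-k$. Restricting formal sums to $\Gamma_S$ exhibits $\Nov{\Gamma_S}$ as a direct summand of the $\Z\Gamma_S$-module $\Nov{\Gamma}$. So $H_i(\Gamma_S;\Nov{\Gamma_S})=0$ in the same range. By Theorem~\ref{thrm:fin}, $\Gamma_S$ is of type $\FP_{m-k}$, and Citation~\ref{cit:novikov} yields $\chi\in\Sigma^{m-k}(\Gamma_S;\Z)$.

\textbf{Case 3:} Let $\chi=\bar\chi\circ\pi$ for an arbitrary character $\bar\chi=(\psi,\phi)$ of $PB_E\times\Gamma$. For large $S$, the map $\rho\colon P_S\to PB_E$ is onto with kernel of type $\F_\infty$. By Proposition~\ref{prop:untwist} with $K=P_A$, we have $\chi\in\Sigma^m(G)$ if and only if $(\psi,\phi)\in\Sigma^m(PB_E\times G)$. Now
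\[
PB_E\times G=(PB_E\times\Gamma)_{\mathrm{br}},
\]
where $PB_E$ acts trivially on $A$, and the character $(\psi,\phi)$ of this group vanishes on $P_A$. So Case~2 applies with $PB_E\times\Gamma$ in place of $\Gamma$, and \eqref{eq:cond} becomes the condition in the statement.
\end{proof}

\section{The BNSR-invariants of braided Higman--Thompson groups}\label{sec:thompson}

We return to the groups of Section~\ref{sec:examples}, starting from the unbraided computation.

\begin{cit}\cite{BNS,BGK,Koc,ZarF}\label{cit:F}
The set $\Sigma^1(F[s,t])^c$ is $\{[\phi_0],[\phi_1]\}$. For $m\ge2$, the set $\Sigma^m(F[s,t])^c$ is the arc of classes $[a\phi_0+b\phi_1]$ with $a,b\ge0$ not both zero.
\end{cit}

\subsection{The groups $bF_{d,r}$ and $\Fbr(\w)$}

For these groups the conditions on stabilizers in Theorem~\ref{thrm:main} are automatic, because of the following lemma.

\begin{lemma}\label{lem:ends}
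Let $Q$ be of type $\F_m$ and let $0<s\le t<r$ lie in $\Z[1/d]$. If $\chi\in\Sigma^m(Q\times F_{d,r})$, then $\chi\in\Sigma^m(Q\times F[0,s]\times F[t,r])$.
\end{lemma}

\begin{proof}
Write $\chi=(\psi,\phi)$. Suppose first that $\phi$ is not a linear combination of $\phi_0$ and $\phi_1$. Then it is non-zero on some element that is trivial near $0$ and $r$, and after conjugating, this element has compact support in $(0,s)$. So $\chi\in\Sigma^m(F[0,s])$ by Citation~\ref{cit:F}, and Corollary~\ref{cor:criteria}(a) applies.

Now let $\phi=a\phi_0+b\phi_1$. Let $\cT_0$ be the graph whose vertices are the PL maps $e\colon[0,1]\to[0,r)$ with $e(0)=0$, where $e$ is joined to $x\mapsto e(x/d)$. Put $h_0(e)=\log_de'(0)$. Each vertex has exactly one lower neighbor, and repeatedly descending leads to a linear map, so $\cT_0$ is a tree. The group $F_{d,r}$ acts by composition, with $h_0(fe)=\phi_0(f)+h_0(e)$. The stabilizer of $e$, and of the edge below it, is $F[e(1),r]$.

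The vertices with $e(1)<s$ span a subtree $\cT_0'$. The group $F[t,r]$ fixes it pointwise. The group $F[0,s]$ is transitive on its vertices and edges, since $e(1)\equiv1$ modulo $(d-1)\Z[1/d]$ for all $e$. The subtree is closed under descending, and each of its vertices starts an ascending ray in it. Folding each complementary branch onto such a ray gives a retraction $\cT_0\to\cT_0'$ that preserves $h_0$. Define $\cT_1\supseteq\cT_1'$ and $h_1$ symmetrically at the endpoint $r$, using $t$ in place of $s$.

Consider the contractible complexes
\[
Z=EQ\times\cT_0\times\cT_1\quad\text{and}\quad Z'=EQ\times\cT_0'\times\cT_1',
\]
with height $h_\psi+ah_0+bh_1$, where $h_\psi$ is a height for $\psi$ on $EQ$. They carry actions of $Q\times F_{d,r}$ and $Q\times F[0,s]\times F[t,r]$ respectively. Each cell stabilizer is a product of at most two groups $F[u,v]$ with $0<u<v<r$, so Lemma~\ref{lem:brown} applies to both actions. In particular $Z$ is $(\chi,m)$-good. Every cocompact subcomplex of $Z'$ lies in a cocompact subcomplex of $Z$, and there is a cellular height-preserving retraction $Z\to Z'$. Applying this retraction to null-homotopies, and using that the $m$-skeleton of $Z'$ is cocompact, we see that $Z'$ is $(\chi,m)$-good.
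\end{proof}

\begin{corollary}\label{cor:thompson}
For all $m\ge1$ the following hold.
\begin{enumerate}
\item[(a)] In $\Sigma(bF_{d,r})=S^{d^2-1}$, the set $\Sigma^m(bF_{d,r})^c$ is $\{[\phi_0],[\phi_1]\}$ if $m=1$, and is the convex hull of these two points if $m\ge2$.
\item[(b)] The set $\Sigma^m(\Fbr(\w))^c$ is the pullback under $\pi$ of $\Sigma^m(PB_{|\w|+2}\times F)^c$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases we can identify $\Gamma$ with a group $F_{d,r}$. Each $\Gamma_S$ is either $\Gamma$ or a product $F[0,a_1]\times\dots\times F[a_l,r]$. If $\bar\chi\in\Sigma^m(PB_E\times\Gamma)$, then $\bar\chi\in\Sigma^m(PB_E\times\Gamma_S)$ by Lemma~\ref{lem:ends} and Corollary~\ref{cor:criteria}(a). So Theorem~\ref{thrm:main} says that $\Sigma^m(\Gbr)^c$ is the pullback of $\Sigma^m(PB_E\times\Gamma)^c$, which proves (b).

In (a) we have $PB_E\cong\Z$. By Citation~\ref{cit:basic}(b),(c) and Corollary~\ref{cor:criteria}(a), $\Sigma^m(\Z\times\Gamma)^c$ is the pullback of $\Sigma^m(\Gamma)^c$. Now apply Citation~\ref{cit:F} and Corollary~\ref{cor:ab}.
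\end{proof}

Unlike those of $\Fbr$, the invariants of $\Fbr(\w)$ need not stabilize at $m=2$. Indeed, $(\psi,0)\in\Sigma^m(PB_n\times F)$ if and only if $\psi\in\Sigma^m(PB_n)$, and $\Sigma^m(PB_n)\ne\Sigma^{m-1}(PB_n)$ for $m\le n-2$ \cite{ZarP}. So $\Sigma^m(\Fbr(\w))\ne\Sigma^{m-1}(\Fbr(\w))$ for $2\le m\le|\w|$.

\subsection{Labels}

Reading the labels of the first and last strands gives a homomorphism $\rho\colon bF_{d,r}(H)\to H\times H$. Together with the projection to $F_{d,r}$ it defines an epimorphism onto $H\times H\times F_{d,r}$, along which we pull back characters.

\begin{theorem}\label{thrm:label}
Let $d\ge2$, $r\ge1$, and let $H\le PB_d$ be of type $\F_m$. Then $\Sigma^m(bF_{d,r}(H))^c$ is the pullback of $\Sigma^m(H\times H\times F_{d,r})^c$, and $\Sigma^m(bT_{d,r}(H))^c$ is empty.
\end{theorem}

\begin{proof}
Let $G$ be either group, so $G$ is of type $\F_m$ by Citation~\ref{cit:SW}, and let $\chi$ be a non-zero character. For a forest $U$ with $n\ge2$ leaves put
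\[
K_U=\{[U,k,U]\mid k\in PB_n\times H^n\}\cong PB_n\times H^n.
\]
The directed union $K$ of these groups is the kernel of the map to $F_{d,r}$ or $T_{d,r}$. Let $\supp_U$ consist of the strands in the support of $\chi|_{PB_n}$, together with those on whose label group $\chi$ is non-zero. A label on a strand expands to a braid and labels on its $d$ descendants. So, as in Lemma~\ref{lem:support}, each strand of $\supp_U$ has a descendant in $\supp_{U'}$ for every expansion $U'$ of $U$.

\textbf{Case 1:} Suppose $|\supp_U|$ is unbounded. For large $U$, either $\chi|_{PB_n}$ has support of size at least $(4m+1)^2$, or $\chi$ is non-zero on $m+1$ label groups $H_0,\dots,H_m$. In the first situation $\chi\in\Sigma^m(K_U)$ by Proposition~\ref{prop:large} and Corollary~\ref{cor:criteria}(a). In the second, the same conclusion follows from Corollary~\ref{cor:criteria}(c), applied to the join of the $m+1$ non-empty discrete sets $H_i\setminus\ker\chi$. Corollary~\ref{cor:criteria}(a) with $N=K$ now gives $\chi\in\Sigma^m(G)$.

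In the remaining cases $|\supp_U|$ is bounded. As in Lemma~\ref{lem:support}, the supports then come from a finite invariant set of ends of the infinite $d$-ary forest. The group $T_{d,r}$ has no finite orbit of ends, so for $G=bT_{d,r}(H)$ we would get $\chi(K)=0$. This is impossible, since $T_{d,r}$ has finite abelianization \cite[Section~4]{Bro}. The claim about $bT_{d,r}(H)$ follows.

From now on let $G=bF_{d,r}(H)$. Only the leftmost and rightmost ends have finite $F_{d,r}$-orbit. Hence $\chi|_K=c\,\omega+\psi\circ\rho$, where $\omega$ is the winding number of the first and last strands and $\psi$ is a character of $Q=H\times H$.

\textbf{Case 2:} Suppose $c\ne0$. As in \cite{Zar}, we use the full twist. It is central in $K_U$ and has value $c$, so $\chi\in\Sigma^m(K_U)$ for all $U$. Thus $\chi\in\Sigma^m(G)$ by Corollary~\ref{cor:criteria}(a).

\textbf{Case 3:} Suppose $c=0$. Then $\chi=\psi\circ\rho+\phi$ for a character $\phi$ of $F_{d,r}$, and these are exactly the pulled back characters. By Proposition~\ref{prop:untwist}, applied with the subgroups $K_U$, we have $\chi\in\Sigma^m(G)$ if and only if $(\psi,\phi)\in\Sigma^m(Q\times G)$. By Citation~\ref{cit:basic}(b), this implies $(\psi,\phi)\in\Sigma^m(Q\times F_{d,r})$. It remains to prove the converse.

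For $j\ge2$ let $I_j=[0,d^{-j}]$ and $J_j=[r-d^{-j},r]$. For one of these intervals $I$, let $bF[I]\le G$ be the copy of the unlabeled group $bF_{d,1}$ below the corresponding vertex of the forest. Put
\[
L_j=Q\times F[I_j]\times F[J_j]\ \le\ M_j=Q\times bF[I_j]\times bF[J_j].
\]
These subgroups of $Q\times G$ are of type $\F_m$. We claim that for $g\in G$ and large $j$,
\[
g\,bF[I_j]\,g^{-1}=bF[I_{j-\phi_0(g)}],
\]
and that the same holds with $F$ in place of $bF$ if all labels of $g$ are trivial.

To see this, write $g=fk$ with $f=[U',1,U]$ and $k\in K_U$, where the first leaf of $U$ is $I_j$. The braid part of $k$ centralizes $bF[I_j]$, as do the labels on all strands but the first. A label $h$ on the first strand expands to diagrams in which every strand over $I_j$ is labeled $h$. Conjugating an unlabeled diagram over $I_j$ by it therefore gives another unlabeled diagram over $I_j$. So $k$ normalizes $bF[I_j]$, and centralizes it if $h=1$. Finally $f$ maps $I_j$ linearly onto $I_{j-\phi_0(g)}$. This proves the claim, and the same argument applies to $J_j$ and $\phi_1$.

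Now assume $(\psi,\phi)\in\Sigma^m(Q\times F_{d,r})$. By Lemma~\ref{lem:ends}, $(\psi,\phi)\in\Sigma^m(L_j)$ for all $j$. By the claim, Corollary~\ref{cor:criteria}(b) applies to the subgroups $(L_j)_{j\ge i}$ of $M_i$, and gives $(\psi,\phi)\in\Sigma^m(M_i)$ for all $i$. It then applies to the subgroups $M_i$ of $Q\times G$, and gives $(\psi,\phi)\in\Sigma^m(Q\times G)$.
\end{proof}

We end with the consequence for subgroups, which extends the one obtained for $\Fbr$ in \cite{Zar}.

\begin{corollary}
Let $H\le PB_d$ be finitely generated and abelian, as it is for the unlabeled groups and the oriented ribbon groups. For a subgroup $N$ of $bF_{d,r}(H)$ containing the commutator subgroup, the following are equivalent:
\begin{enumerate}
\item[(a)] $N$ is finitely presented;
\item[(b)] $N$ is of type $\F_\infty$;
\item[(c)] every non-zero character $a\phi_0+b\phi_1$ with $a,b\ge0$ is non-zero on $N$.
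\end{enumerate}
In $bT_{d,r}(H)$, every subgroup containing the commutator subgroup is of type $\F_\infty$.
\end{corollary}

\begin{proof}
The factor $H\times H$ is central in $H\times H\times F_{d,r}$. As in Corollary~\ref{cor:thompson}(a), Theorem~\ref{thrm:label} therefore shows that $\Sigma^m(bF_{d,r}(H))^c$ is the arc from $[\phi_0]$ to $[\phi_1]$ for every $m\ge2$. In a group $G$ of type $\F_m$, a subgroup containing $[G,G]$ is of type $\F_m$ if and only if all non-zero characters vanishing on it lie in $\Sigma^m(G)$ \cite[Theorem~1.1]{BGK}. Both assertions follow.
\end{proof}

\end{document}
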